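# Exact completion of low rank integer kernels under arbitrary sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a set of $m$ vertices, and let $(X_j,X_j',Y_j)$, $j=1,\dots,n$, be i.i.d. observations of a pair of vertices and a response, with an arbitrary unknown distribution. The goal is to predict the response exactly, nearly as often as the best kernel of rank $r$ with integer entries bounded by $a$. We construct a polynomial time estimator whose error probability is at most $1+\varepsilon$ times that of the best such kernel, plus
$$\varepsilon^{-2}\big(C\varepsilon^{-3}\log (2a)\big)^{r+1}\,\frac{m\log^2(3m)}{n}.$$
For fixed rank and entries of polylogarithmic bit length, a nearly linear number of observations therefore suffices, with no assumption on coherence, conditioning, the design or the outliers. The bound also holds when entries arrive in adversarial order, and it improves for kernels that are smooth on a graph. We also prove recovery bounds under noise, a minimax lower bound, and a conditional lower bound showing that the dependence on the rank must be nearly exponential for efficient estimators.

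## 1. Introduction

We consider the recovery of a kernel $S_*:V\times V\to\mathbb Z$, where $m:=\operatorname{card}(V)\ge2$, from observations of some of its entries. Let $(X_j,X_j',Y_j)$, $j=1,\dots,n$, be independent copies of a triple $(X,X',Y)$ with distribution $P$. The law $\Pi$ of the position $(X,X')$ is called the *design*. In the noiseless case, $Y=S_*(X,X')$. The design is unknown and unrestricted. It may be concentrated on a sparse set of positions chosen with knowledge of $S_*$. Entries that $\Pi$ does not reach cannot in general be recovered, so the quality of a kernel $S$ is measured by
$$R(S):=P\{S(X,X')\ne Y\}.$$

The starting point is the work of Koltchinskii and Rangel [22] on low rank kernels that are smooth on a graph. For the uniform design, they obtained nearly optimal rates with an intractable estimator, and with a convex estimator under a low coherence assumption. Their bounds are proportional to the squared range of the response. Behind this lies a basic question about matrix completion: does efficient recovery require low coherence and a nearly uniform design, or is low rank enough? We show that fixed rank is enough for kernels whose entries are integers of moderate bit length.

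We first fix notation. Given an integer $a\ge1$, let $\mathcal Y:=\{-a,\dots,a\}$, and let $\mathcal S_a$ be the set of kernels with values in $\mathcal Y$. Symmetry is not required. After rescaling, this covers fixed point numbers with $\log_2 a$ binary digits. We write $\langle\cdot,\cdot\rangle$ for the Euclidean and Hilbert–Schmidt inner products, $\|\cdot\|$ for the Euclidean and operator norms, and $I\{\cdot\}$ for an indicator. The letter $C$ denotes numerical constants. Responses are rational numbers, and running times count bit operations.

The *residue dimension* $\dim(S)$ is the least integer $r\ge0$ such that, for every prime $p$, the matrix $S \bmod p$ has at most $p^r$ distinct rows. A minor that vanishes over $\mathbb Z$ vanishes modulo $p$, so
$$\dim(S)\le\operatorname{rank}(S).\tag{1.1}$$

The classical theory treats the uniform design. A matrix of rank $r$ and coherence $\nu$ is then recovered by nuclear norm minimization from $\nu rm$ entries, up to logarithmic factors [4, 14]. The optimal order $\nu rm\log m$ was obtained recently in [17, 27]. Extensions such as [7, 21] assume that every entry is sampled with at least a given probability. When the revealed positions are arbitrary, finding a low rank completion is NP-hard [24], and several relaxed versions are hard as well [6, 16].

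There is no statistical obstacle for arbitrary designs. A kernel of rank $r$ is determined by $r$ of its rows and $r$ of its columns. In the noiseless case, exhaustive search therefore achieves risk $O(rm\log(2am)/n)$.

The known efficient methods for arbitrary designs use the max-norm or related relaxations [12, 18, 20, 25]. Their error is proportional to the size of the entries. Without noise, their mean squared error is of order $a^2rm/n$ up to logarithms, and rounding gives the same bound on $R$. If $a\ge\sqrt m$, that is, if the entries have only $\frac12\log_2m$ digits, this bound is void for all $n\le m^2$. We know of no earlier polynomial time method with nearly linear sample size in this range, even for rank three and without noise. Our main result replaces the factor $a^2$ by $(C\log (2a))^{r+1}$.

Smoothness enters as follows. Order $V$ and bisect it recursively down to single vertices. This gives a family $\mathcal A$ of $2m-1$ intervals, and each vertex lies in at most
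$$h:=\lceil\log_2m\rceil+1\le2\log(3m)$$
of them. Let $D(S)$ be the least number of blocks in a partition of $V$ into members of $\mathcal A$ such that $S$ is constant on the product of any two blocks. Always $D(S)\le m$.

If $V$ is the vertex set of a connected graph, we order it by depth first search, as in [19]. Let $\Phi(S)$ be the number of edges whose endpoints have different rows or different columns in $S$. The search crosses each edge at most twice. Hence $V$ splits into at most $2\Phi(S)+1$ intervals on which rows and columns do not change. Each interval is a disjoint union of at most $2h$ members of $\mathcal A$, so
$$D(S)\le m\wedge 2h\big(2\Phi(S)+1\big).\tag{1.2}$$
If $S=\sum_i f_i\otimes g_i$ with integer valued factors and $\Delta$ is the graph Laplacian, then $\Phi(S)$ is at most the squared Sobolev norm $\sum_i(\langle\Delta f_i,f_i\rangle+\langle\Delta g_i,g_i\rangle)$.

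The rate can be anticipated by the following argument. Modulo a prime $p$, a kernel of rank $r$ has at most $p^r$ distinct rows, however large or coherent it is. Its residues can then be learned by convex methods from about $p^{r+1}m$ observations. Primes of order $\log a$ suffice to determine an element of $\mathcal Y$, with enough redundancy to correct errors. This suggests a sample size of order $(\log a)^{r+1}m$.

In Section 3 we prove that a polynomial time estimator satisfies, for every $P$,
$$\mathbb E R(\hat S)\le\min_{S\in\mathcal S_a}\Big[(1+\varepsilon)R(S)+\frac{\Gamma_\varepsilon(S)}{n}\Big],\tag{1.3}$$
where
$$\Gamma_\varepsilon(S):=\varepsilon^{-2}\big(C\varepsilon^{-3}\log(2a)\big)^{\dim(S)+1}D(S)\log^2(3m).$$
In Section 4 we recover the exact entries of $S_*$ from noisy responses, most of which may be wrong. Section 2 contains the lower bounds.

The ingredients have separate histories. Reduction modulo a small prime is the standard communication protocol for integer inner products [5], and cheap protocols yield large margins [23]. Predicting a label through an error correcting code goes back to [10]. List decoding of Chinese remainder codes was developed in [3, 15]. Our learner for a single prime combines matrix exponential weights as used in [18, 20], the second order correction of [26], and the multiclass loss of [11]. What is new is their use for exact completion, and the decoding and training rules that give (1.3) and the results of Section 4.

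The results have three limitations. The estimator need not have low rank, which is why the hardness results above do not apply. Integrality is essential, so nothing is proved for general real kernels. Finally, our computational lower bound uses corrupted responses, and we do not know whether the dependence on the rank can be made polynomial in the noiseless case.

## 2. Minimax and computational lower bounds

In this section, we examine how far the remainder term in (1.3) can be reduced. The first bound is a standard one and applies to all estimators.

**Theorem 1.** *Let $1\le r\le D\le m$ and $2\le rD\le n$. There is a design such that, in the noiseless case,*
$$\inf_{\hat S}\max_{S_*}\mathbb E R(\hat S)\ge\frac{rD}{8en},$$
*where the maximum is over $S_*\in\mathcal S_1$ with $\operatorname{rank}(S_*)\le r$ and $D(S_*)\le D$.*

For fixed $r$ and $\varepsilon$, the remainder in (1.3) is thus optimal up to powers of $\log m$ and $\log a$.

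The second bound concerns efficient estimators. It rests on the hardness of learning parity with noise. Let $0<\alpha<1$.

**Hypothesis LPN$(\alpha)$.** Fix any $\nu\in(0,1/2)$. Let $s,x_1,x_2,\dots$ be independent and uniform in $\{0,1\}^\ell$, and let $\xi_i$ be independent Bernoulli variables with mean $\nu$. No randomized algorithm with running time $2^{O(\ell^\alpha)}$ distinguishes the pairs $(x_i,\langle s,x_i\rangle+\xi_i \bmod 2)$ from uniformly random pairs, with constant advantage for all large $\ell$.

The algorithm of [2] takes time $2^{O(\ell/\log\ell)}$, which is consistent with the hypothesis for every $\alpha<1$. Write $R_{r,a}$ for the minimum of $R(S)$ over $S\in\mathcal S_a$ with $\operatorname{rank}(S)\le r$.

**Theorem 2.** *Assume LPN$(\alpha)$. Let $m=2^{\lceil\ell^\alpha\rceil}$ with $\ell\to\infty$, and let $n\le m^2/10$. No estimator running in time polynomial in $m$ satisfies either of the following for all $P$ with uniform design:*

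*(i) $\mathbb ER(\hat S)\le R_{r,a}+1/(10r)$, where $r=a=\ell\le(\log_2m)^{1/\alpha}$;*

*(ii) $\mathbb ER(\hat S)\le C_0R_{r,a}+1/10$, where $\alpha>1/2$, $C_0\ge1$ is any constant, and $r,a=m^{o(1)}$ are suitably chosen.*

**Remarks.** (1) By (1.3), the guarantee in (i) is attained with $n=m^{1+o(1)}$ when $r=a=o(\log m/\log\log m)$. If LPN$(\alpha)$ holds for all $\alpha<1$, it is unattainable at rank $(\log m)^{1+\delta}$ for each $\delta>0$, even with $m^2/10$ observations. The transition then occurs at rank $(\log m)^{1+o(1)}$.

(2) Part (ii) excludes a remainder polynomial in $r$ and $a$, whatever the leading constant. Its proof uses the polynomial approximation of parity from [1, 9].

*Proof of Theorem 1.* By splitting intervals one at a time, partition $V$ into exactly $D$ members of $\mathcal A$. Consider the $rD$ products of one of the first $r$ blocks with an arbitrary block. On each product let $S_*$ equal an independent fair bit, and set $S_*=0$ elsewhere. Then $\operatorname{rank}(S_*)\le r$ and $D(S_*)\le D$.

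Select one position in each product. Give $rD-1$ of them mass $1/(n+1)$, and put the remaining mass on the last. Each of the first $rD-1$ positions is missed by the sample with probability at least $e^{-1}$. When it is missed, any estimator errs there with probability at least $1/2$. The average risk is therefore at least
$$\frac{rD-1}{2e(n+1)}\ge\frac{rD}{8en}.\qquad\square$$

*Proof of Theorem 2.* Let $s_u,x_v$, for $u,v\in V$, be independent and uniform in $\{0,1\}^\ell$. With independent Bernoulli variables $\xi_{uv}$ of mean $\nu$, put
$$Z(u,v):=\langle s_u,x_v\rangle\in\{0,\dots,\ell\},\qquad B(u,v):=Z(u,v)+\xi_{uv}\bmod 2.$$
We claim that no polynomial time procedure, given $n$ uniformly sampled entries of $B$, outputs a kernel that is congruent to $B$ modulo 2 on an expected fraction $0.8$ of all positions.

Suppose that one does. Given $m$ pairs from the LPN problem, index them by $v\in V$. Use their first components as the $x_v$, and their labels as row $u^*$ of $B$, where $u^*$ is uniform. Generate the other rows with fresh $s_u$ and $\xi_{uv}$. Run the procedure, choose $v^*$ uniformly, and accept if the output is congruent to $B$ at $(u^*,v^*)$.

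If the labels are noisy parities, then $B$ has the law above and is independent of $(u^*,v^*)$. We accept with probability at least $0.8$. If the labels are uniform, then $B(u^*,v^*)$ is independent of the output unless this position was sampled. We accept with probability at most $1/2+n/m^2\le0.6$. The running time is $2^{O(\ell^\alpha)}$, which contradicts the hypothesis and proves the claim.

For (i), take $\nu=0.1$ and $K:=\lfloor\ell/2\rfloor+1\le\ell$. Let $Y=B(X,X')+2U$, where $U$ is independent and uniform in $\{0,\dots,K-1\}$. The kernel $Z\in\mathcal S_\ell$ has rank at most $\ell$, and $1-\mathbb ER(Z)=0.9/K$. An estimator satisfying (i) would have $1-\mathbb ER(\hat S)\ge0.8/K$. But $1-R(\hat S)$ is at most $K^{-1}$ times the fraction of positions at which $\hat S\equiv B \pmod 2$. This contradicts the claim.

For (ii), take $\nu=1/(20C_0)$ and $Y=B(X,X')$. Each $Z(u,v)$ is binomial with parameters $\ell$ and $1/4$. For large $\ell$, there are an even integer $z_0\in[0,\ell]$ and $j=O(\sqrt\ell)$ such that $z_0\le Z(u,v)\le z_0+j$ with probability at least $1-\nu$. The polynomial
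$$f(z):=\sum_{i=1}^j(-2)^{i-1}\binom{z-z_0}{i}$$
is integer valued. By the binomial theorem, it equals $(1-(-1)^z)/2$ at the integers of this interval. Thus $S:=f(Z)$, defined entrywise, has $\mathbb ER(S)\le2\nu$.

The entries of $S$ are bounded by $a:=(4\ell)^j$. Expanding $f(\langle s_u,x_v\rangle)$ into monomials gives $\operatorname{rank}(S)\le r:=(\ell+1)^j$. Both are $\exp(O(\sqrt\ell\log\ell))=m^{o(1)}$, since $\alpha>1/2$. An estimator satisfying (ii) would have $\mathbb ER(\hat S)\le0.2$, again contradicting the claim. $\square$

## 3. Estimators based on residues: Combining matrix exponential weights and list decoding

The aim of this section is to prove (1.3). We obtain it from a sequential bound that involves no probabilistic assumption. In round $t$, a position $x_t\in V\times V$ is announced. The algorithm outputs a distribution $\pi_t$ on $\mathcal Y$, and then it sees $y_t$. A prediction drawn from $\pi_t$ is wrong with probability $1-\pi_t(y_t)$.

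Let $k\ge12$ be an integer and $\theta:=1/k$. Let $b\ge2$ be the least integer for which the set $\mathcal P$ of primes in $(b,2b]$ satisfies
$$\operatorname{card}(\mathcal P)\ge k,\qquad Q:=\prod_{p\in\mathcal P}p\ge(2a)^{4k^3}.$$
By the prime number theorem,
$$b\le Ck^3\log(2a).\tag{3.1}$$
We write $\operatorname{Av}_p$ for the average over $p\in\mathcal P$. A function on $\mathbb Z_p:=\mathbb Z/p\mathbb Z$ is evaluated at an integer through its residue, and $e_y$ is the indicator of the residue of $y$.

Let $\phi(u)\in\{0,1\}^{\mathcal A}$ indicate the intervals that contain $u$, so that $\|\phi(u)\|^2\le h$. For $x=(u,v)$, define
$$E_x:=\frac12\begin{pmatrix}0&\phi(u)\otimes\phi(v)\\ \phi(v)\otimes\phi(u)&0\end{pmatrix}.$$
This is a symmetric matrix of size $d:=2\operatorname{card}(\mathcal A)\le4m$, and $\|E_x\|\le h/2$.

The *learner modulo $p$*, with step size $\eta\le1/h$, stores symmetric $d\times d$ matrices $H_c$, $c\in\mathbb Z_p$, which are initially zero. At a position $x$, it computes rational numbers $w(c)$ with
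$$\big|w(c)-\langle d^{-1}e^{-H_c},E_x\rangle\big|\le\eta/2.$$
It finds the number $\tau$ such that $\sum_c(w(c)-\tau)_+=1$, and it outputs the probability vector $q_p:=(w-\tau)_+$. Let $J$ be the support of $q_p$. To *train* the learner on an integer label $y$ means to put
$$g:=\frac{1}{\operatorname{card}(J)}\sum_{c\in J}e_c-e_y,\qquad G_c:=\eta\, g(c)E_x,\tag{3.2}$$
and to add $G_c+G_c^2$ to $H_c$ for every $c$.

The outputs of these learners define a score and a list,
$$s(y):=\operatorname{Av}_p q_p(y),\qquad\Lambda:=\{y\in\mathcal Y:s(y)>2\theta\}.$$
Give each $y\in\Lambda$ the mass
$$1\wedge\frac{s(y)-2\theta}{1-3\theta}.\tag{3.3}$$
We check below that these masses add up to at most one. Any remaining mass is placed on $0$, and the resulting distribution is the prediction. The round is called *active* if $y_t\in\mathcal Y$ and $s(y_t)<1-\theta$. In an active round, every learner is trained on $y_t$. In other rounds, none is trained.

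Finally, given $\varepsilon\in(0,1]$, take $k=\lceil12/\varepsilon\rceil$. Run one copy of this procedure for each $\kappa\in\{1,2,4,\dots\}$ with $\kappa\le2\sqrt m$, using $\eta=\theta^2/(h\kappa)$. Let $\ell_{t,\kappa}$ be the error probability of copy $\kappa$ in round $t$. The output $\pi_t$ is the mixture of the predictions of the copies, with weights proportional to $\prod_{i<t}(1-\theta\ell_{i,\kappa})$.

**Theorem 3.** *For every sequence $(x_t,y_t)$, $t=1,\dots,n$, and every $S\in\mathcal S_a$,*
$$\sum_{t=1}^n\big(1-\pi_t(y_t)\big)\le(1+\varepsilon)\sum_{t=1}^nI\{y_t\ne S(x_t)\}+\Gamma_\varepsilon(S).\tag{3.4}$$
*The distributions $\pi_t$ are computed deterministically in time polynomial in $n$, $m$, $\log(2a)$ and $1/\varepsilon$.*

**Remarks.** (1) The algorithm is given neither the rank nor $D(S)$, and its running time does not depend on them.

(2) Suppose that $y_t=S_*(x_t)$ for all $t$. Take $\varepsilon=1$ and predict a most likely value under $\pi_t$. A mistake implies $\pi_t(y_t)\le1/2$. This deterministic algorithm therefore makes at most $2\Gamma_1(S_*)$ mistakes, in whatever order the entries are requested.

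(3) For $3\le r\le B^c$, with $c>0$ a small constant, testing orthogonality of two vectors in $\mathbb Z^r$ with $B$-bit coordinates needs $\Omega(r\log B)$ bits of randomized communication [13]. This suggests that margin arguments cannot avoid a factor $(\log a)^{\Omega(r)}$. We do not prove such a statement.

To obtain an estimator, run the algorithm on the sample, and choose $t$ uniformly in $\{1,\dots,n\}$. For each position $x$, draw $\hat S(x)$ from the distribution $\pi_t(\cdot\mid x)$ that the algorithm would output at $x$ after the first $t-1$ observations.

**Theorem 4.** *The estimator $\hat S$ satisfies the oracle inequality (1.3) for every distribution $P$.*

*Proof.* The map $x\mapsto\pi_t(\cdot\mid x)$ is independent of the $t$th observation. Hence
$$\mathbb ER(\hat S)=\frac1n\sum_{t=1}^n\mathbb E\big[1-\pi_t(Y_t\mid X_t,X_t')\big].$$
Take expectations in (3.4). $\square$

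**Example.** Let $S_*$ have fixed rank and entries bounded by $2^{(\log m)^{O(1)}}$. Let $\Omega$ be any set of positions. From $\delta^{-1}m(\log m)^{O(1)}$ entries sampled uniformly in $\Omega$, the estimator computes exactly all but an expected fraction $\delta$ of the entries in $\Omega$. If a fraction $\rho$ of the entries in $\Omega$ is overwritten beforehand by an adversary, the expected fraction of wrong entries is at most $(2+\varepsilon)\rho+\delta$, for any fixed $\varepsilon$. On a graph, (1.2) replaces the leading factor $m$ in the sample size by $\Phi(S_*)+1$.

The same conclusions hold for nonlinear models $S_*(u,v)=F_v(z_u)$, where $z_u\in\mathbb Z^r$ and the $F_v$ are unknown polynomials with integer coefficients. Indeed, row $u$ modulo $p$ is determined by $z_u$ modulo $p$, so $\dim(S_*)\le r$ whatever the degrees.

*Proof of Theorem 3.* We begin with decoding. We use the following theorem of Coppersmith, Howgrave-Graham and May, in the form given in [8], Theorem 1.1.

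**Proposition 1.** *Let $f$ be a monic polynomial of degree $k$ with coefficients modulo an integer $Q>1$, and let $0<\beta\le1$. In time polynomial in $\log Q$ and $k$, one can find all integers $y$ such that $|y|\le Q^{\beta^2/k}$ and $\gcd(f(y),Q)\ge Q^\beta$.*

Every prime in $\mathcal P$ lies between $b$ and $b^2$. Consequently,
$$\text{any fraction }\lambda\text{ of the primes in }\mathcal P\text{ has product at least }Q^{\lambda/2}.\tag{3.5}$$
Distinct $y,y'\in\mathcal Y$ satisfy $0<|y-y'|\le2a\le Q^{\theta^3/4}$. Applying (3.5) to the primes that divide $y-y'$, we get
$$\operatorname{Av}_pI\{y\equiv y' \bmod p\}\le\theta^3/2.\tag{3.6}$$

**Lemma 1.** *Let $q_p$, $p\in\mathcal P$, be any rational probability vectors. For distinct $y_1,\dots,y_j\in\mathcal Y$,*
$$\sum_{i=1}^js(y_i)\le1+j^2\theta^3/4.\tag{3.7}$$
*The list $\Lambda$ has fewer than $k$ elements and can be computed in polynomial time.*

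*Proof.* For each $p$, the sum $\sum_iq_p(y_i)$ is at most one plus the number of pairs $i<i'$ with $y_i\equiv y_{i'}\bmod p$. Averaging and using (3.6) gives (3.7). If $\Lambda$ contained $k$ elements, (3.7) would give $2<1+\theta/4$, which is false.

Call a residue $c$ *heavy* for $p$ if $q_p(c)\ge\theta$. Each prime has at most $k$ heavy residues. By the Chinese remainder theorem, we can construct a monic polynomial $f$ of degree $k$ modulo $Q$ that vanishes modulo each $p$ at all the heavy residues for $p$.

If $y$ is heavy for a fraction $\lambda$ of the primes, then $s(y)\le\lambda+\theta$. Thus every $y\in\Lambda$ has $\lambda>\theta$, and (3.5) gives $\gcd(f(y),Q)\ge Q^{\theta/2}$. Apply Proposition 1 with $\beta=\theta/2$, noting that $Q^{\beta^2/k}=Q^{\theta^3/4}\ge a$. This produces a list that contains $\Lambda$, and it remains to evaluate $s$ on that list. $\square$

If $\operatorname{card}(\Lambda)\le1$, the masses (3.3) clearly add up to at most one. If $2\le\operatorname{card}(\Lambda)<k$, the same is true because (3.7) gives
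$$\sum_{y\in\Lambda}(s(y)-2\theta)\le1+\theta/4-4\theta\le1-3\theta.$$
So the prediction $\pi$ of each copy is well defined. By (3.3), for every $y\in\mathcal Y$,
$$1-\pi(y)\le\frac{1-s(y)}{1-3\theta}\,I\{s(y)<1-\theta\}.\tag{3.8}$$

Next we study a single prime. The following inequality is of the type proved in [26], and we include the short argument.

**Lemma 2.** *Let $G_1,\dots,G_N$ be symmetric $d\times d$ matrices with $\|G_t\|\le1/2$, and let $W_t:=d^{-1}\exp\big(-\sum_{i<t}(G_i+G_i^2)\big)$. For every nonzero $U\succeq0$,*
$$\sum_{t=1}^N\langle W_t-U,G_t\rangle\le1+\operatorname{tr}(U)\log\big(d\operatorname{tr}(U)\big)+\sum_{t=1}^N\langle U,G_t^2\rangle.$$

*Proof.* For $|z|\le1/2$ we have $e^{-z-z^2}\le1-z$. Together with the Golden–Thompson inequality $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$, this gives $\operatorname{tr}W_{t+1}\le\operatorname{tr}W_t-\langle W_t,G_t\rangle$. Therefore
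$$\sum_t\langle W_t,G_t\rangle\le1-\operatorname{tr}W_{N+1}.$$
Let $\omega_i$ be the eigenvalues of $W_{N+1}$, and let $u_i\ge0$ be the diagonal entries of $U$ in the corresponding eigenbasis. Since $u\log\omega\le\omega+u\log u$ and $u_i\le\operatorname{tr}U$,
$$\langle U,\log W_{N+1}\rangle\le\operatorname{tr}W_{N+1}+\operatorname{tr}(U)\log\operatorname{tr}(U).$$
The left side equals $-\operatorname{tr}(U)\log d-\sum_t\langle U,G_t+G_t^2\rangle$. Combining the two displays proves the lemma. $\square$

**Lemma 3.** *Suppose that $S\bmod p$ has at most $\kappa^2$ distinct rows, where $p\in\mathcal P$ and $1\le\kappa\le2\sqrt m$. Let the learner modulo $p$ be trained $N$ times, at arbitrary positions $x_t$ and on arbitrary integer labels $y_t$. Let $q_{p,t}$ be its output at $x_t$ just before the $t$th training. Then*
$$\sum_{t=1}^N\big[I\{y_t\equiv S(x_t)\bmod p\}-q_{p,t}(y_t)\big]\le\frac{14b\kappa D(S)\log(3m)}{\eta}+2\eta h\kappa N.\tag{3.9}$$

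*Proof.* The average of $w$ over $J$ equals $\tau+1/\operatorname{card}(J)$, and $w(y)-\tau\le q_p(y)$. Hence, for every integer $z$, the vector $g$ in (3.2) satisfies
$$\langle g,w-e_z\rangle=\tau-w(y)+\frac{1-I\{z\in J\}}{\operatorname{card}(J)}+I\{y\equiv z\}\ \ge\ I\{y\equiv z\}-q_p(y).$$
It is therefore enough to bound $\sum_t\langle g_t,w_t-e_{S(x_t)}\rangle$. We will use that
$$|g(c)|\le1,\qquad\sum_c|g(c)|\le2,\qquad\sum_cg(c)^2\le2.$$

Fix a partition into $D:=D(S)$ blocks as in the definition of $D(S)$. If $A$ is a union of blocks, let $\chi_A\in\{0,1\}^{\mathcal A}$ indicate the blocks contained in $A$. Then $\langle\chi_A,\phi(u)\rangle=I\{u\in A\}$.

Let $A_1,\dots,A_T$, with $T\le\kappa^2$, be the classes of vertices whose rows agree modulo $p$. Let $B_{j,c}$ be the set of columns in which the rows of $A_j$ have residue $c$. All these sets are unions of blocks. Define
$$z_{j,c}:=\big(\kappa^{1/2}\chi_{A_j},\ \kappa^{-1/2}\chi_{B_{j,c}}\big)\in\mathbb R^d,\qquad U_c:=\sum_{j=1}^Tz_{j,c}\otimes z_{j,c}.$$
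For $x=(u,v)$,
$$\langle U_c,E_x\rangle=\sum_jI\{u\in A_j\}I\{v\in B_{j,c}\}=I\{S(x)\equiv c\}.$$
The matrix $E_x^2$ is block diagonal, with blocks $\frac14\|\phi(v)\|^2\phi(u)\otimes\phi(u)$ and $\frac14\|\phi(u)\|^2\phi(v)\otimes\phi(v)$. It follows that
$$\langle U_c,E_x^2\rangle\le\frac h4\Big(\kappa+\frac T\kappa\Big)\le\frac{h\kappa}2.$$
Moreover, $1\le\operatorname{tr}U_c\le\kappa D+TD/\kappa\le2\kappa D$, and $2\kappa Dd\le16m^{5/2}\le(3m)^3$. Thus
$$1+\operatorname{tr}(U_c)\log(d\operatorname{tr}U_c)\le7\kappa D\log(3m).$$

The matrices $G_c$ in (3.2) have norm at most $\eta h/2\le1/2$. Apply Lemma 2 to each residue $c$ with $U=U_c$, sum over the $p\le2b$ residues, and divide by $\eta$. Writing $W_{t,c}$ for the value of $d^{-1}e^{-H_c}$ before the $t$th training, we obtain
$$\sum_t\sum_cg_t(c)\big(\langle W_{t,c},E_{x_t}\rangle-I\{S(x_t)\equiv c\}\big)\le\frac{14b\kappa D\log(3m)}\eta+\eta h\kappa N.$$
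Replacing $\langle W_{t,c},E_{x_t}\rangle$ by $w_t(c)$ changes the left side by at most $\eta N\le\eta h\kappa N$. This proves (3.9). $\square$

We return to the theorem. Fix $S\in\mathcal S_a$, and put $r:=\dim(S)$ and $L:=\sum_tI\{y_t\ne S(x_t)\}$. Let $\kappa$ be the least of the numbers $1,2,4,\dots$ with $\kappa^2\ge(2b)^r\wedge m$. Then $\kappa\le2\sqrt m$ and $\kappa^2\le4(2b)^r$, and Lemma 3 applies to every $p\in\mathcal P$.

Consider copy $\kappa$. Let $N$ be the number of its active rounds, and let $M$ be the sum of $1-s_t(y_t)$ over these rounds. By the definition of an active round, $\theta N\le M$. Let $L_1$ count the active rounds with $y_t\ne S(x_t)$, and let $L_0$ count the rounds with $y_t\notin\mathcal Y$. Then $L_0+L_1\le L$. Averaging (3.9) over $p$, with $\eta=\theta^2/(h\kappa)$, gives
$$M\le L_1+\Gamma'+2\theta^2N\le L_1+\Gamma'+2\theta M,\qquad\Gamma':=14k^2bh\kappa^2D(S)\log(3m).$$
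By (3.8),
$$\sum_t\ell_{t,\kappa}\le L_0+\frac M{1-3\theta}\le\frac{L+\Gamma'}{1-5\theta}.$$

There are at most $3m$ copies. Let $\ell_t:=1-\pi_t(y_t)$ be the error probability of the mixture. In round $t$, the sum of the unnormalized weights is multiplied by $1-\theta\ell_t$. At the end it is therefore at most $3m\exp(-\theta\sum_t\ell_t)$. The weight of copy $\kappa$ alone is at least $(1-\theta)^{\sum_t\ell_{t,\kappa}}$. Using $-\log(1-\theta)\le\theta/(1-\theta)$, we conclude that
$$\sum_t\ell_t\le\frac{L+\Gamma'}{1-6\theta}+k\log(3m).$$
Since $6\theta\le\varepsilon/2$, the factor $(1-6\theta)^{-1}$ is at most $1+\varepsilon$. Together with (3.1) and $b\kappa^2\le2(2b)^{r+1}$, this yields (3.4).

It remains to check the running time. The number of stored matrices is polynomial in $b$ and $m$. After $t$ rounds, $\|H_c\|\le t$, and the entries of $H_c$ have the common denominator $(2\,p!/\eta)^2$. A Taylor polynomial of degree $O(t+\log(m/\eta))$ gives $w(c)$ to the required accuracy. The number $\tau$ is found by sorting, and $\Lambda$ is found by Lemma 1. All other steps are arithmetic on rationals of polynomial length. $\square$

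## 4. Recovery of exact entries from noisy responses

In this section, we bound the probability that the estimator differs from $S_*$ itself when the responses are noisy. Write $\mu_x(y):=P\{Y=y\mid(X,X')=x\}$. We assume that $S_*\in\mathcal S_a$ and that, for some $\gamma\in(0,1]$ and every $x$ in the support of $\Pi$,
$$\mu_x(S_*(x))\ge\mu_x(y)+\gamma\qquad\text{for all }y\in\mathcal Y\setminus\{S_*(x)\}.\tag{4.1}$$
The law of the noise may depend on the position in any way. A response may be correct with probability as small as $\gamma$.

**Theorem 5.** *Suppose that (4.1) holds, that $\dim(S_*)\le r$ and that $D(S_*)\le D$. There is an estimator, depending only on $a,\gamma,D$ and the data, such that*
$$\mathbb E\,\Pi\{\hat S\ne S_*\}\le\frac1\gamma\big(C\gamma^{-3}\log(2a)\big)^{(r+1)/2}\log(3m)\sqrt{\frac Dn}.\tag{4.2}$$
*Its running time is polynomial in $n$, $m$, $\log(2a)$ and $1/\gamma$.*

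The choice $D=m$ is always allowed. The theorem also covers the regression model of [22] for integer kernels, now with an arbitrary design and with only logarithmic dependence on the range of the kernel.

**Corollary 1.** *Suppose that $\mathbb E(Y\mid X,X')=S_*(X,X')$ and $|Y-S_*(X,X')|\le\sigma$ a.s., where $\sigma\ge1$ is a known integer. Let $S_*\in\mathcal S_a$ have rank at most $r$ and $D(S_*)\le D$. Then an estimator with running time polynomial in $m$, $\sigma$, $\log(2a)$ and the length of the data satisfies*
$$\mathbb E\,\Pi\{\hat S\ne S_*\}\le\sigma^3\big(C\sigma^9\log(2a)\big)^{(r+1)/2}\log(3m)\sqrt{\frac Dn}.$$

*Proof.* Replace $Y$ by a randomized response $\tilde Y$ that equals $y\in\mathbb Z$ with probability
$$\frac{\big(16\sigma^2-(y-Y)^2\big)_+}{128\sigma^3}.$$
At most $8\sigma$ of these probabilities are nonzero, so they add up to at most one. With the remaining probability, let $\tilde Y=a+1$.

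Fix a position $x$. Let $z=S_*(x)$, and let $v\le\sigma^2$ be the conditional variance of $Y$. If $|y-z|\le3\sigma$, the numerator has conditional expectation $16\sigma^2-v-(y-z)^2$. If $|y-z|>3\sigma$, the numerator is at most $12\sigma^2$. Hence $\tilde Y$ satisfies (4.1) with $\gamma=1/(128\sigma^3)$, and Theorem 5 applies. $\square$

*Proof of Theorem 5.* The difficulty is that (4.1) may fail after reduction modulo $p$, since many wrong values can share a residue. This affects only a small fraction of the primes, but it can do so in every round. We compensate by training the learners that disagree most with the current prediction on that prediction itself.

Take $k=\lceil60/\gamma\rceil$, and define $\theta$, $b$, $\mathcal P$ and the learners as in Section 3. Let $\eta$ be the largest integer power of two not exceeding $\sqrt{bD/n}$. We may assume that $\eta\le1/h$, since otherwise the right side of (4.2) exceeds one.

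At a position $x$, let $\hat y(x)$ be an element of $\Lambda$ with the largest score, or $0$ if $\Lambda$ is empty. Ties are broken by a fixed rule. Process the observations in order. At the observed position $x$, let $\mathcal Q$ consist of the $\lceil\theta\operatorname{card}(\mathcal P)\rceil$ primes with the smallest values of $q_p(\hat y)$. Since $\operatorname{card}(\mathcal P)\ge k$, they form a fraction of $\mathcal P$ between $\theta$ and $2\theta$. Train the learners with $p\in\mathcal Q$ on $\hat y$. Train the others on the response $Y$, provided that $Y\in\mathcal Y$. The estimator $\hat S$ is the map $x\mapsto\hat y(x)$ at the start of a uniformly chosen round.

Fix a round, and condition on the past and on its position $x$. Write $z=S_*(x)$, $\mu=\mu_x$ and $\delta_p:=1-q_p(z)$. Let $\zeta_p$ be the contribution of this round to the left side of (3.9) with $S=S_*$, where $\zeta_p=0$ if learner $p$ is not trained. We claim that, conditionally,
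$$\operatorname{Av}_p\mathbb E\zeta_p\ge\frac\gamma4\,I\{\hat y\ne z\}.\tag{4.3}$$

With sums restricted to $\mathcal Y$ and congruences taken modulo $p$, define
$$\mu_p(c):=\sum_{y\equiv c}\mu(y),\qquad\rho_p:=\Big(\sum_{y\ne y',\ y\equiv y'}\mu(y)\mu(y')\Big)^{1/2}.$$
By (3.6) and Jensen's inequality, $\operatorname{Av}_p\rho_p\le\theta$. If $c\not\equiv z$, then (4.1) gives
$$\mu_p(c)^2\le(\mu(z)-\gamma)\mu_p(c)+\rho_p^2.$$
Since $\mu(z)\ge\gamma$, this implies $\mu_p(c)\le\mu(z)-\gamma+\rho_p$. Also $\mu_p(z)\ge\mu(z)$. Therefore, for $p\notin\mathcal Q$,
$$\mathbb E\zeta_p=\sum_{c\not\equiv z}q_p(c)\big(\mu_p(z)-\mu_p(c)\big)\ge\delta_p(\gamma-\rho_p).\tag{4.4}$$

Suppose first that $\hat y=z$, and let $\delta:=\min_{p\in\mathcal Q}\delta_p$. For $p\in\mathcal Q$, we have $\zeta_p=\delta_p\ge\delta$. For $p\notin\mathcal Q$, we have $\delta_p\le\delta$ by the choice of $\mathcal Q$, so (4.4) gives $\mathbb E\zeta_p\ge-\delta\rho_p$. Hence
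$$\operatorname{Av}_p\mathbb E\zeta_p\ge\theta\delta-\delta\operatorname{Av}_p\rho_p\ge0.$$

Suppose now that $\hat y\ne z$. Either $z\notin\Lambda$, in which case $s(z)\le2\theta$, or (3.7) gives $2s(z)\le s(z)+s(\hat y)\le1+\theta^3$. In both cases,
$$\operatorname{Av}_p\delta_p=1-s(z)\ge1/3.$$
For $p\in\mathcal Q$, we use the bound $\zeta_p\ge-1\ge\delta_p(\gamma-\rho_p)-2$. Together with (4.4), it yields
$$\operatorname{Av}_p\mathbb E\zeta_p\ge\frac\gamma3-\theta-4\theta\ge\frac\gamma4.$$
This proves (4.3).

Lemma 3 holds for every realization of the training labels. Apply it with $\kappa=(2b)^{r/2}\wedge\sqrt m$, average over $p$, and take expectations. The position in each round is independent of the earlier observations, so (4.3) gives
$$\frac{\gamma n}4\,\mathbb E\,\Pi\{\hat S\ne S_*\}\le\frac{14b\kappa D\log(3m)}\eta+2\eta h\kappa n\le C\kappa\log(3m)\sqrt{bDn}.$$
Bound (4.2) follows from (3.1). The running time is bounded as in the proof of Theorem 3. $\square$

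## References

[1] Alman, J. and Williams, R. (2017). Probabilistic rank and matrix rigidity. *Proc. STOC*.

[2] Blum, A., Kalai, A. and Wasserman, H. (2003). Noise-tolerant learning, the parity problem, and the statistical query model. *J. ACM* **50** 506–519.

[3] Boneh, D. (2002). Finding smooth integers in short intervals using CRT decoding. *J. Comput. System Sci.* **64** 768–784.

[4] Candès, E. J. and Tao, T. (2010). The power of convex relaxation: Near-optimal matrix completion. *IEEE Trans. Inform. Theory* **56** 2053–2080.

[5] Chattopadhyay, A., Lovett, S. and Vinyals, M. (2019). Equality alone does not simulate randomness. *Proc. CCC*.

[6] Chawin, D. and Haviv, I. (2025). New hardness results for low-rank matrix completion. arXiv:2506.18440.

[7] Cheng, Y. and Ge, R. (2018). Non-convex matrix completion against a semi-random adversary. *Proc. COLT*.

[8] Cohn, H. and Heninger, N. (2015). Ideal forms of Coppersmith's theorem and Guruswami–Sudan list decoding. *Adv. Math. Commun.* **9** 311–339. arXiv:1008.1284.

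[9] Daniely, A. (2016). Complexity theoretic limitations on learning halfspaces. *Proc. STOC*.

[10] Dietterich, T. G. and Bakiri, G. (1995). Solving multiclass learning problems via error-correcting output codes. *J. Artificial Intelligence Res.* **2** 263–286.

[11] Fathony, R., Liu, A., Asif, K. and Ziebart, B. (2016). Adversarial multiclass classification: A risk minimization perspective. *Proc. NeurIPS*.

[12] Foygel, R. and Srebro, N. (2011). Concentration-based guarantees for low-rank matrix reconstruction. *Proc. COLT*.

[13] Göös, M., Harms, N., Richter, F. K. and Sofronova, A. (2026). No constant-cost protocol for point–line incidence. arXiv:2604.03805.

[14] Gross, D. (2011). Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inform. Theory* **57** 1548–1566.

[15] Guruswami, V., Sahai, A. and Sudan, M. (2000). "Soft-decision" decoding of Chinese remainder codes. *Proc. FOCS*.

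[16] Hardt, M., Meka, R., Raghavendra, P. and Weitz, B. (2014). Computational limits for matrix completion. *Proc. COLT*.

[17] Hariri, E. (2026). Optimal matrix completion. arXiv:2611.40571.

[18] Hazan, E., Kale, S. and Shalev-Shwartz, S. (2012). Near-optimal algorithms for online matrix prediction. *Proc. COLT*.

[19] Herbster, M., Lever, G. and Pontil, M. (2008). Online prediction on large diameter graphs. *Proc. NeurIPS*.

[20] Herbster, M., Pasteris, S. and Tse, L. (2020). Online matrix completion with side information. *Proc. NeurIPS*.

[21] Klopp, O. (2014). Noisy low-rank matrix completion with general sampling distribution. *Bernoulli* **20** 282–303.

[22] Koltchinskii, V. and Rangel, P. (2013). Low rank estimation of smooth kernels on graphs. *Ann. Statist.* **41** 604–640.

[23] Linial, N. and Shraibman, A. (2009). Learning complexity vs communication complexity. *Combin. Probab. Comput.* **18** 227–245.

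[24] Peeters, R. (1996). Orthogonal representations over finite fields and the chromatic number of graphs. *Combinatorica* **16** 417–431.

[25] Srebro, N. and Shraibman, A. (2005). Rank, trace-norm and max-norm. *Proc. COLT*.

[26] Steinhardt, J. and Liang, P. (2014). Adaptivity and optimism: An improved exponentiated gradient algorithm. *Proc. ICML*.

[27] Yan, H., Cao, Y., Tong, Y., Zhang, Q., Lu, C., Hu, X. and Zhou, B. (2026). Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.
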